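# The topological entropy of the Zhang model is not always $\log N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov and Rypdal conjectured that the Zhang model on $N$ sites has topological entropy $\log N$ for all values of its parameters. We prove this equality for every lattice and every $\epsilon$, provided that the critical energy lies outside the field $\mathbb Q(\epsilon)$. We then disprove the conjecture. For $\epsilon=0$, cubes of high dimension and suitable rational critical energies, the entropy is at least $(1+c)\log N$, where $c>0$ is an absolute constant.

## Introduction

Zhang's model [Z] is a version of the Bak–Tang–Wiesenfeld sandpile [BTW] with continuous energies. Units of energy are dropped on the $N$ sites of a lattice. A site whose energy exceeds a threshold $E_c$ keeps a fraction $\epsilon$ of it and spreads the rest over its neighbors. Blanchard, Cessac and Krüger [BCK] wrote this process as a skew product $F$ with piecewise affine fiber maps over the full shift on $N$ symbols.

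The shift has entropy $\log N$, and the affine branches do not expand distances. Any further entropy must therefore come from the discontinuities.

### 0.1 Discussion of the entropy problem

The equality $h_{\rm top}(F)=\log N$ was predicted by Blanchard, Cessac and Krüger. Kruglikov and Rypdal [KR, §4.2] state it for generic $(E_c,\epsilon)$. Their argument treats generic perturbations of the model and, for the model itself, is written out for $N=2$. It does not identify the exceptional parameters. They conjecture that there are none: the multiplicity entropy $H_{\rm mult}(F)$ always vanishes, and $h_{\rm top}(F)=\log N$ always holds.

The general theory does not decide this question. Buzzi bounded entropy in terms of expansion and multiplicity [B1], and proved that piecewise isometries have zero entropy [B2]. Piecewise affine contractions, however, can have positive entropy [KR1, KR2]. Gaivão and Pires [GP] prove asymptotic periodicity for contractions with injective affine branches and almost every independent translation of the discontinuity hyperplanes. In the Zhang model all the hyperplanes move with the single parameter $E_c$, and the branches need not be injective.

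We prove two results.

* If $E_c\notin\mathbb Q(\epsilon)$, then $H_{\rm mult}(F)=0$ and $h_{\rm top}(F)=\log N$, and a measure of maximal entropy exists (Theorem 2). There is no restriction on the lattice or on $\epsilon$.
* Both parts of the conjecture are false (Theorem 4). They fail for Zhang's original value $\epsilon=0$, and the excess entropy can be arbitrarily large.

Thus for $\epsilon=0$ the formula holds at every irrational threshold, and this hypothesis cannot be dropped.

The first proof passes from multiplicity to entropy by Buzzi's method. Our arithmetic condition plays the role that absence of singular connections plays for interval maps [P, GN]. The second proof uses the mechanism of the examples in [KR1, KR2], where exponentially many continuity domains meet at one point. The work lies in producing this mechanism from the toppling rule, with a gain that exceeds the entropy lost by restricting the excitations.

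### 0.2 Structure of the paper

Section 1 fixes notation and proves a contraction lemma. Section 2 treats $E_c\notin\mathbb Q(\epsilon)$. Section 3 contains the counterexample and does not depend on Section 2.

## 1. Basic properties of the model

Let $\Lambda=\{1,\dots,L\}^d$, $N=L^d$, $E_c>0$ and $\epsilon\in[0,1)$. Denote by $A$ the adjacency matrix of $\Lambda$, and put $a=1/(2d)$. *Toppling* a set $C\subset\Lambda$ is the linear map
$$S_C=I-(1-\epsilon)(I-aA)P_C,$$
where $P_C$ is the coordinate projection. Its entries are non-negative elements of $\mathbb Q(\epsilon)$, and $\|S_C\|_1\le1$.

Let $M=[0,E_c]^N$. To compute $F_i(x)$ for $x\in M$, start from $x+e_i$ and repeatedly topple the set of all sites with energy greater than $E_c$, until there are none. The sequence of toppled sets is the *avalanche*. Its length is bounded uniformly in $x$ [KR, Proposition 2]. Hence, for each $i$, the cube $M$ splits into finitely many sets $M_{ij}$ on which the avalanche is constant. On $M_{ij}$ the map $F_i$ equals
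$$F_{ij}(x)=L_{ij}(x+e_i),$$
where $L_{ij}$ is a product of matrices $S_C$. The Zhang model is
$$F:\Lambda^{\mathbb N}\times M\to\Lambda^{\mathbb N}\times M,\qquad F(t_0t_1\dots,\,x)=(t_1t_2\dots,\,F_{t_0}x).$$

We define $h_{\rm top}(F)$ by separated sets. As in [KR], $H_{\rm sing}(F)$ is the exponential growth rate of the number of cells in the $n$-th refinement of the partition $\{[i]\times M_{ij}\}$. Similarly, $H_{\rm mult}(F)$ is the growth rate of the largest number of such cells whose closures share a point.

The convention at energy exactly $E_c$ will not matter. The upper bound in Section 2 counts all limiting branches. The lower bound in Section 3 uses only orbit segments on which no energy equals $E_c$.

**Lemma 1.** *If every site belongs to infinitely many of the sets $C_1,C_2,\dots$, then $S_{C_r}\cdots S_{C_1}\to0$.*

**Proof.** It suffices to consider $y_r=S_{C_r}\cdots S_{C_1}y_0$ with $y_0\ge0$. We have
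$$0\le y_r=y_0-(I-aA)u_r,\qquad u_r=(1-\epsilon)\sum_{t\le r}P_{C_t}y_{t-1}.$$
The spectral radius of $aA$ is less than one, so $(I-aA)^{-1}\ge0$. Thus the increasing sequence $u_r$ is bounded by $(I-aA)^{-1}y_0$. It follows that $y_r$ converges and $P_{C_r}y_{r-1}\to0$. Every coordinate of the limit is therefore zero. $\square$

## 2. Topological entropy for $E_c\notin\mathbb Q(\epsilon)$

**Theorem 2.** *Let $d$, $L$ and $\epsilon\in[0,1)$ be arbitrary, and let $E_c\notin\mathbb Q(\epsilon)$. Then*
$$H_{\rm mult}(F)=0,\qquad h_{\rm top}(F)=H_{\rm sing}(F)=\max_\mu h_\mu(F)=\log N.$$
*The maximum, taken over invariant Borel probability measures, is attained by a measure that projects to the uniform Bernoulli measure.*

An *extended orbit* is a sequence $(i_n,j_n,x_n)_{n\ge0}$ with $x_n\in\overline{M_{i_nj_n}}$ and $x_{n+1}=F_{i_nj_n}(x_n)$. Extended orbits form a compact space $\Omega$ on which the shift is continuous. Every finite segment satisfying these conditions can be continued.

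We say that there is a *tie* at time $n$ if $x_n\in\overline{M_{i_nj}}$ for at least two values of $j$. This is a closed condition.

**Lemma 3.** *If $E_c\notin\mathbb Q(\epsilon)$, every extended orbit has only finitely many ties.*

**Proof.** Along an extended orbit the energies are bounded, and each toppling site has energy at least $E_c$. Some site receives infinitely many additions, so it topples infinitely often. Its neighbors then receive unbounded total energy and also topple infinitely often. By connectedness, all sites do.

Choose a $\mathbb Q(\epsilon)$-linear map $\phi:\mathbb R\to\mathbb Q(\epsilon)$ with $\phi(1)=0$ and $\phi(E_c)=1$. Apply it to vectors coordinatewise. Then $\phi(x_{n+1})=L_{i_nj_n}\phi(x_n)$, so $\phi(x_n)\to0$ by Lemma 1.

Suppose there is a tie at time $n$, and consider the first stage at which the two avalanches differ. Some site $k$ topples in one and not in the other. Hence $(S(x_n+e_{i_n}))_k=E_c$, where $S$ is the product of the earlier, common topplings. Applying $\phi$ gives $(S\phi(x_n))_k=1$, so $\|\phi(x_n)\|_1\ge1$. This happens only finitely often. $\square$

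**Proof of Theorem 2.** By Lemma 3 and Poincaré recurrence, every invariant measure on $\Omega$ gives zero mass to the set of orbits with a tie at time $0$.

Let $b_n$ be the largest number of ties among the first $n$ terms of an extended orbit. Then $b_n=o(n)$. Otherwise a limit of empirical measures would be invariant and would give positive mass to that closed set.

For words $\mathbf i,\mathbf j$ of length $n$, let $D_{\mathbf{ij}}\subset M$ be the compact set of initial points of extended orbits beginning with these words. Let $q$ bound the number of branches of each $F_i$. Given $\mathbf i$ and $x_0$, the choices of $\mathbf j$ form a tree that branches only at ties. So $x_0$ lies in at most $q^{b_n}$ of the sets $D_{\mathbf{ij}}$. This proves $H_{\rm mult}(F)=0$.

Fix $n$. By compactness, for all small $r$, a set of $\ell^1$-diameter at most $r$ meets at most $q^{b_n}$ of the $D_{\mathbf{ij}}$ with a given $\mathbf i$. The branches do not increase diameters. By induction, the corresponding bound for words of length $kn$ is $q^{kb_n}$. Moreover, two extended orbits that start in such a set and have the same words stay $r$-close.

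Cover $M$ by finitely many sets of diameter at most $r$. It follows that $H_{\rm sing}(F)$ and the topological entropy of $\Omega$ are both at most $\log N+(b_n/n)\log q$. Letting $n\to\infty$ bounds them by $\log N$. True orbits embed measurably in $\Omega$, so the same bound holds for $h_{\rm top}(F)$ and for every $h_\mu(F)$. The shift factor gives $h_{\rm top}(F),H_{\rm sing}(F)\ge\log N$.

Finally, fix $x_0$ and choose the excitations according to the uniform Bernoulli measure. Take a limit point of the time averages of the resulting measure on $\Omega$. It is invariant and has Bernoulli marginal. It is carried by extended orbits without ties, which are true orbits. It therefore defines an $F$-invariant measure of entropy at least $\log N$. $\square$

## 3. Abnormal growth of entropy

**Theorem 4.** *There is $c>0$ with the following property. Let $\epsilon=0$, $L=2$ and $d=32(4^h-1)+4$, where $h$ is sufficiently large. Then for some rational $E_c>0$,*
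$$h_{\rm top}(F)\ge(1+c)\log N,\qquad H_{\rm sing}(F)\ge(1+c)\log N,\qquad H_{\rm mult}(F)\ge c\log N.$$

From now on a toppling site *emits* all its energy $x$ and becomes empty, and each of its $d$ neighbors receives $ax$. We put $\nu=1/a=2d$ and use the supremum norm.

We shall construct a periodic configuration in which many pairs of sites reach exactly the energy $E_c$. One site of each pair topples before the other, and for exponentially many such choices the configuration returns to the same point.

Sections 3.1 and 3.2 prescribe the order of topplings. Section 3.3 shows that every finite sequence of choices is selected by some small perturbation. Section 3.4 finds the threshold and the additions, and Section 3.5 counts orbits.

Two integers $J$ and $K$ will be fixed, in this order, independently of $h$. All asymptotic notation refers to $h\to\infty$.

### 3.1 A partition of the lattice

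Put $w=32$ and $m=w(4^h-1)$. Write $\Lambda=\mathbb F_2^m\times Y$ with $Y=\mathbb F_2^4$. Points of $Y$ are called *slices* and are written as subsets $\varnothing,1,2,12,\dots$ of $\{1,2,3,4\}$.

We partition the first factor using a Hamming-type syndrome and a quadratic form, both standard devices from coding theory. Let $Q$ be a quadratic form on $\mathbb F_2^{2h}$ whose polar form $\langle\cdot,\cdot\rangle$ is non-degenerate. Index the standard basis of $\mathbb F_2^m$ as $e_{\omega,\delta}$, with $\omega\in\mathbb F_2^5$ and $\delta\in\mathbb F_2^{2h}\setminus\{0\}$. Let $\omega(s)$, $\delta(s)$, $\chi(s)$ be the linear maps taking $e_{\omega,\delta}$ to $\omega$, $\delta$, $Q(\delta)$.

The *color* of $s$ is $\kappa(s)=\chi(s)+Q(\delta(s))$. For each basis vector $e$,
$$\kappa(s+e)=\kappa(s)+\langle\delta(s),\delta(e)\rangle.\tag{1}$$
Call $s$ a *pump* if $\delta(s)=0$, and a *bulk* point otherwise. Using the parity of the Hamming weight, define six classes:

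| bulk | pumps |
|---|---|
| $T$: even, color $0$ | $T^*$: odd, color $0$ |
| $U$: even, color $1$ | $U^*$: odd, color $1$ |
| $V$: odd | $V^*$: even |

For $B\in\{T,U,V\}$, formula (1) gives the following.

* All $m$ neighbors of a point of $B^*$ lie in $B$ and have its color.
* A point of $B$ has exactly $w$ pump neighbors. They lie in $B^*$, and there is one for each value of $\omega(\cdot)$.
* A bulk point has $(m+w)/2$ bulk neighbors of the other color and $(m-3w)/2$ of its own color.

Thus the adjacent pairs of classes are $TV$, $UV$, $TT^*$, $UU^*$ and $VV^*$. Counting edges shows that $|B|\ge2^m/5$ for large $h$. It also shows that each value of $\omega(\cdot)$ is taken by exactly $|B|/m$ points of $B^*$.

A *pattern* is a map $\sigma:T\to\{1,2\}$ that takes each value on exactly half of the neighbors of every point of $T^*$.

**Lemma 5.** *(i) There are at least $2^{|T|/2^{16}}$ patterns.*

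*(ii) Join two points of $U$ if they have a common neighbor in $V$. For $h\ge2$ the resulting graph is connected.*

**Proof.** (i) Fix $\omega_0\ne0$. For each $\delta\neq0$, the $16$ independent translations $e_{\omega,\delta}+e_{\omega+\omega_0,\delta}$ divide $\{s\in T:\delta(s)=\delta\}$ into $16$-dimensional cubes. On each cube choose either of the two labelings that alternate along edges. If $p\in T^*$, then $p+e_{\omega,\delta}$ and $p+e_{\omega+\omega_0,\delta}$ get different labels. So every such labeling is a pattern.

(ii) First let $s$ and $s'=s+e+e'$ belong to $U$. They are joined unless both $s+e$ and $s+e'$ are pumps. In that case both are joined to $s+e+e''\in U$, for any basis vector $e''$ with $\delta(e'')\ne\delta(s)$.

Now let $s,s'\in U$ be at distance at least $4$. We find a point closer to $s'$ in the component of $s$. If two of the directions in which they differ have the same $\delta$, flip those two. By (1) the result lies in $U$.

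Otherwise choose three of these directions $e_1,e_2,e_3$ so that $\delta(s+e_1)$ and $\delta(e_2+e_3)$ are non-zero and distinct. For a basis vector $e$, put
$$s_1=s+e_1+e,\qquad s_2=s_1+e_2+e_3.$$
By (1), the equations $\kappa(s_1)=\kappa(s_2)=1$ are two independent affine conditions on $\delta(e)$. They have $4^{h-1}\ge4$ solutions, so we may also require $\delta(e),\delta(s_1),\delta(s_2)\ne0$. Then $s_1,s_2\in U$. By the first paragraph $s_2$ is in the component of $s$, and it is closer to $s'$. $\square$

### 3.2 The order of topplings

In this subsection and the next, topplings are linear maps of $\mathbb R^\Lambda$, applied without regard to any threshold.

A *block* $(B,y)$ is the set $B\times\{y\}$, where $B$ is one of the six classes. No two sites of a block are adjacent. Write $v(B,y)\in\mathbb R^B$ for the restriction of a vector $v$. The letter $G$ denotes summation over neighbors in $\mathbb F_2^m$, viewed as a map from one class to an adjacent one. Thus $\|G\|\le m$.

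Topplings are not invertible, so we restrict them to subspaces. At each stage we specify pairwise non-adjacent blocks, called *holes*, and consider only vectors that vanish on them.

Let $y\sim y'$, and consider two sets of holes that differ only by the replacement of $(B,y')$ with $(B,y)$. Toppling $(B,y)$ is an isomorphism from the first subspace onto the second, because the emitted amounts can be read from $(B,y')$. We call its inverse the *step $y\to y'$ of $B$*. With $\tau=v(B,y')$, the step makes the following changes:
$$\begin{aligned}
v(B,y)&\leftarrow\nu\tau,\\
v(B,y'')&\leftarrow v(B,y'')-\tau&&(y''\sim y),\\
v(B',y)&\leftarrow v(B',y)-G\tau&&(B'\text{ adjacent to }B).
\end{aligned}\tag{2}$$
A step runs backward in time and has norm at most $\nu$.

The sites $(s,1)$ and $(s,2)$, for $s\in T$, are called *twins*. Given a pattern $\sigma$, the twin $(s,\sigma(s))$ is *early* and the other is *late*. The *switch* for $\sigma$ is the following sequence of topplings:

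1. the early twins;
2. $(T^*,\varnothing)$;
3. $(T,\varnothing)$;
4. the late twins;
5. $(T^*,1)$ and $(T^*,2)$;
6. $(T^*,14)$ and $(T^*,23)$;
7. all twins.

**Lemma 6.** *The switch maps the subspace with holes $(T,4)$, $(T,12)$, $(T^*,1)$, $(T^*,2)$ isomorphically onto the subspace with holes $(T,1)$, $(T,2)$, $(T^*,14)$, $(T^*,23)$. Its inverse has norm at most $\nu^{C_0}$, with $C_0$ absolute.*

*Suppose it maps $v$ to $v'$, and let $\alpha,\beta\in\mathbb R^T$ be the values of $v$ at the early and late twins. Then*
$$\begin{aligned}
a\alpha&=v'(T,12)-v'(T,\varnothing),\\
a\beta&=v'(T,\varnothing)-2a\,v'(T,4)-aG\bigl(v'(T^*,\varnothing)-Gv'(T,4)\bigr).
\end{aligned}\tag{3}$$

**Proof.** The image vanishes on the stated blocks. Let $b$ be the emission of $(T,\varnothing)$, let $p_y$ be that of $(T^*,y)$, and let $r_y$ be that of $(T,y)$ at stage 7. The early twins first emit $\alpha$, and the late twins first emit $l=\beta+ab$. We have
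$$\begin{gathered}
v'(T,4)=ab,\qquad v'(T^*,\varnothing)=aGb+a(p_1+p_2),\qquad r_1+r_2=ab+aG(p_1+p_2),\\
v'(T,\varnothing)=a(l+r_1+r_2),\qquad v'(T,12)=a(\alpha+l+r_1+r_2).
\end{gathered}$$
These equations successively determine $b$, $p_1+p_2$, $r_1+r_2$, $l$ and $\alpha$, and they give (3).

For $y=1,2$, the first emission $f_y$ of $(T,y)$ is assembled from $\alpha$ and $l$ according to $\sigma$. The equations $p_y=ap_\varnothing+aGf_y$ then determine $p_\varnothing,p_1,p_2$, and hence $r_1,r_2$. Finally,
$$v'(T^*,1)=ap_{14}+aGr_1,\qquad v'(T^*,2)=ap_{23}+aGr_2$$
determine the remaining emissions.

If $u$ is the total emission, then $v=v'+(I-aA)u$. So the map is injective, and the two subspaces have equal dimension. The reconstruction uses a bounded number of operations of norm $O(\nu)$. $\square$

We now describe a closed sequence of steps, the *backward program*. It starts with the holes
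$$(T,1),\ (T,2),\ (T^*,14),\ (T^*,23),\ (U,\varnothing),\ (V,4),\ (U^*,34),\ (V^*,34).$$
The holes of $U$ and $V$ will each go once around the Hamiltonian cycle
$$\Gamma:\quad \varnothing,\,3,\,23,\,2,\,24,\,234,\,34,\,134,\,13,\,1,\,12,\,123,\,1234,\,124,\,14,\,4,\,\varnothing.$$

For $B=U,V$, to *serve* a step $y\to y'$ of $B$ means to walk the hole of $B^*$ to $y$ and then one step further, always avoiding $y'$. This is possible because $Y\setminus\{y'\}$ is connected. The walk ends at a slice with the parity of $y'$, so it does not obstruct the next step of $B$. We fix all such walks independently of $h$ and $J$.

The program has two halves. In the first, $(B,B')=(U,V)$. In the second, $(B,B')=(V,U)$. Each half consists of the following stages.

* **(a)** $B^*$ makes the steps $34\to4\to34$, $J$ times.
* **(b)** $B^*$ makes the steps $34\to3\to34$, $J$ times.
* **(c)** $B$ makes the step $\varnothing\to3$.
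* **(d)** $B'$ makes the step $4\to\varnothing$.
* **(e)** Serve (c). Move the hole of $B$ along $\Gamma$ from $3$ to $4$, serving each step immediately. Return the hole of $B^*$ to $34$, avoiding $4$.

Step (d) is served by stage (a) of the following half. In stage (e) of the second half we make three insertions.

* After serving (c), apply the inverse of a switch, and then the steps $1\to14$ and $2\to23$ of $T^*$.
* After serving the step $13\to1$ of $V$, perform the first twelve rows of the table below.
* After serving the step $1\to12$ of $V$, perform its last row.

| step of $T$ | followed by this walk of $T^*$ |
|---|---|
| $4\to24$ | $14,4,14$ |
| $24\to234$ | $14,4,24,4$ |
| $234\to34$ | $23,234,23$ |
| $12\to123$ | $23,2,12,2$ |
| $123\to23$ | $2,12,123,12$ |
| $23\to2$ | $12,123,23,123$ |
| $34\to3$ | $4,34,4$ |
| $3\to13$ | $4,34,3,34$ |
| $13\to134$ | $123,13,123$ |
| $134\to1234$ | $34,134,34$ |
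| $1234\to124$ | $123,1234,123$ |
| $124\to14$ | $123,12,124,12$ |
| $14\to1$ | $34,4,14,4,14$, and then $12,123,23$ |

The holes remain pairwise non-adjacent. For the four holes of $T$ and $T^*$ this is read from the table. The hole of $V$ goes from $3$ to $1$ while those of $T$ are at $4,12$. It waits at $1$ during the first twelve rows and at $12$ during the last. It completes $\Gamma$ while the holes of $T$ are at $1,2$. The holes of $U$ and $V$ never share a slice. The switch does not affect the holes outside $T$ and $T^*$. At the end, the initial set of holes is restored.

Cut this cyclic program between (a) and (b) of the first half, and reverse it. The resulting sequence of topplings is the *cycle* for the pattern used in its switch. It has two properties.

**(P1)** Each twin topples twice, both times in the switch. Every other bulk site topples once. Each pump block topples at least once, and the number of times is bounded in terms of $J$.

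**(P2)** Except at stage 4 of the switch, the last neighbors to topple before a bulk site topples are its $w$ pumps, and they do so in the same cycle.

Indeed, in backward time, after a hole leaves a bulk block $(B,y)$, the first adjacent block from which a step is made is $(B^*,y)$. For stage 1 of the switch, (P2) comes from the two inserted steps of $T^*$. For stages 3 and 7 it comes from stages 2 and 5.

### 3.3 Every sequence of patterns can be selected

**Proposition 7.** *There is $J$ such that the following holds for large $h$. For every finite sequence of patterns there is a vector $v$, vanishing on the holes at the start of the cycle, with this property: when the corresponding cycles are applied to $v$, the vector entering each switch is positive at the early twins and negative at the late twins.*

**Proof.** We run the backward program, taking the patterns in reverse order. By (2) and Lemma 6, stages (c)–(e) together have norm at most $\nu^{C-3}$, for an absolute integer $C$. Put
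$$J=C+11,\qquad \theta=1+\nu^2+\dots+\nu^{2J-2},\qquad\lambda=\nu\theta^2.$$

*One half of the program.* Suppose that at its start the vector $\xi=v(B^*,4)$ satisfies, after positive rescaling,
$$\|\xi\|=1,\qquad\min\xi\ge\nu^{-4},\qquad\|v\|\le\nu^C.\tag{4}$$
Each step in (a) moves this vector across the edge $\{4,34\}$ and multiplies it by $\nu$. By (2), after (a),
$$v(B^*,3)=-\theta\xi+O(\nu^C).$$
Stage (b) amplifies the latter vector in the same way. Since $\theta\ge\nu^{C+20}$, after (b) we have
$$v(B,3)=\lambda\bigl(G\xi+O(\nu^{-18})\bigr),\qquad\|v\|\le\nu^2\lambda.$$
After (c), every bulk class $B''$ adjacent to $B$ satisfies
$$v(B'',\varnothing)=-\lambda\bigl(G^2\xi+O(\nu^{-17})\bigr).\tag{5}$$
After (d),
$$v(B'^*,4)=\lambda\bigl(\Theta_B\xi+O(\nu^{-16})\bigr),\tag{6}$$
where the matrix $\Theta_B$ counts the paths $B^*\to B\to B'\to B'^*$.

Stage (e) leaves the block (6) unchanged, and ends with $\|v\|\le\nu^{C-1}\lambda$. The matrix $\Theta_B$ has non-negative integer entries, no zero row or column, and norm at most $m^3$. In particular $\|\Theta_B\xi\|\ge1$. So, after rescaling, the last condition of (4) passes to the next half.

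*The signs.* In the second half, when the inverse switch is reached, the only block of $T$ or $T^*$ that has changed is $(T,\varnothing)$. By (4) and (5), its entries are at most $-\lambda\nu^{-4}/2$. All other terms in (3) are $O(\nu^{C+1})$. Hence $\alpha>0>\beta$, whatever the pattern.

*Iteration.* It remains to preserve the lower bound on $\xi$. Suppose that $\max\xi\le2\min\xi$ at the start of the first half. By (6), condition (4) then holds for the second half. Since $\Theta_V=\Theta_U^{\mathsf T}$, one full program acts, up to a positive factor, by
$$\xi\longmapsto\Pi\xi+O(\nu^{-13}\|\xi\|),\qquad\Pi=\rho^{-1}\Theta_U^{\mathsf T}\Theta_U.\tag{7}$$
Here $\rho\le\nu^6$ is the common row sum of $\Theta_U^{\mathsf T}\Theta_U$.

To see that the row sums agree, consider translations by even vectors $s$ with $\delta(s)=0$ and $\chi(s)=0$. They preserve all classes and act simply transitively on $U^*$. So $\Theta_U^{\mathsf T}\Theta_U$ is a convolution operator on an elementary abelian $2$-group.

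Its eigenvalues are therefore integers, and they are non-negative. It is irreducible by Lemma 5(ii), so the eigenvalue $\rho$ is simple. Thus for every $\zeta$ of mean zero,
$$\|\Pi^k\zeta\|\le2^{m/2}(1-\nu^{-6})^k\|\zeta\|.\tag{8}$$

Suppose $\|\xi-\mathbf 1\|\le1/10$. The matrix $\Pi$ is stochastic, so over the next $\nu^8$ programs the errors in (7) total $O(\nu^{-5})$. Hence $\max\xi\le2\min\xi$ holds throughout. By (8), at the end $\xi$ is within $o(1)$ of a constant in $[0.9,1.1]$. After rescaling, $\|\xi-\mathbf 1\|\le1/10$ again, and the argument repeats indefinitely.

Start with the vector equal to $1$ on $(U^*,4)$ and to $0$ elsewhere. Run the required number of programs, followed by one more stage (a). The result is the desired $v$. $\square$

### 3.4 The threshold and the periodic configuration

Fix $K\equiv2\pmod4$, large in terms of $J$. Define integers $\pi(B,y)$ and numbers $X(B,y)$ as follows.

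| | $B=T$ | $B=U$ | $B=V$ |
|---|---|---|---|
| $\pi$, for $y\ne1,2$ | $K/2+1$ | $K/2+1$ | $K/2$ |
| $\pi$, for $y=1,2$ | $K/2+(K+1)$ | $K/2$ | $(K+2)/4$ |
| $X$, for $y\ne1,2$ | $K+4/3$ | $K+4/3$ | $K+2/3$ |
| $X$, for $y=1,2$ | $2K+3/2$ | $K+1/2$ | $K+1$ |

In each slice these satisfy
$$X_T=\pi_T+\tfrac12X_V,\qquad X_U=\pi_U+\tfrac12X_V,\qquad X_V=\pi_V+\tfrac14(X_T+X_U).\tag{9}$$

Split each $\pi(B,y)$ into $w$ nearly equal integer parts, indexed by $\omega$. For $\pi(T,1)$ and $\pi(T,2)$, split the summands $K/2$ and $K+1$ separately. Always split equal numbers in the same way. For $p\in B^*$, let $n(p,y)$ be the total part with index $\omega(p)$. Put $n=0$ on bulk sites. Then $n\le2K/w$.

We insert additions into the cycle. Just before each toppling of a pump $(p,y)$, add to it a positive integer that, within the block, depends only on $\omega(p)$. Make the total over the cycle equal to $n(p,y)$. At stage 5 of the switch use exactly the parts of $K+1$. By (P1), this is possible for large $K$. The additions do not depend on the pattern.

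On a periodic orbit each site emits what it receives. The total emission in one cycle should therefore be the solution $Z$ of
$$Z=n+aAZ.\tag{10}$$
Since $\|aA\|=1/2$, the solution is unique and rational. It does not depend on the order of topplings.

By the neighbor counts of §3.1, in each slice $Z$ depends only on parity and color at bulk sites, and only on parity, color and $\omega$ at pumps. It is also invariant under exchanging the coordinates $1$ and $2$ of $Y$. In particular, all twins have the same value of $Z$, which we call $z$.

The vector $\nu(Z-n)=(I-aA)^{-1}An$ is bounded, and $am=\frac12+O(a)$. Comparing (10) with (9) gives
$$Z=n+O(a)\ \text{ on pumps},\qquad Z=aX+O(a^2)\ \text{ on bulk sites}.\tag{11}$$

Put $g=aZ(T,\varnothing)$. Define rational numbers $E_c$ and $R$ by
$$\begin{gathered}
E_c+g+R=z,\\
R=a(K+1)+a^2\sum_{p\sim s}Z(p,\varnothing)+a^2wm\,(E_c+g/2).
\end{gathered}\tag{12}$$
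The sum runs over the $w$ pumps adjacent to a point $s\in T$, and does not depend on $s$. By (11),
$$g=O(a^2),\qquad R=a(K+1)+O(a^2),\qquad E_c=a(K+\tfrac12)+O(a^2).\tag{13}$$

**Proposition 8.** *For large $h$ there is a configuration $x^*\ge0$ that is fixed by the cycle with additions, for every pattern. Along this cycle each site $k$ emits $Z_k$ in total. Every twin enters the switch with energy exactly $E_c$, and receives $g$ at stage 3 and $R$ at stage 5. Moreover,*
$$R+g-a<E_c<R,\qquad Z_k-a<E_c<Z_k\tag{14}$$
*for every bulk site $k$ that is not a twin.*

**Proof.** Temporarily prescribe what the twins emit, while still emptying them when they topple. An early twin emits $E_c$ and then $g+R$. A late twin emits $E_c+g$ and then $R$.

The modified cycle is an affine map that does not depend on the pattern. Indeed, before stage 3 each site of $(T,\varnothing)$ receives $aE_c$ from its twins. Before stage 5 each pump in $(T^*,1)$ or $(T^*,2)$ receives $am(E_c+g/2)$ from twins, by the definition of a pattern. No other neighbor of a twin topples during the switch. Each twin emits $z$ in total and ends empty.

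The linear part of the modified cycle is non-negative and is bounded entrywise by that of the original cycle. Its powers tend to zero by Lemma 1. So there is a unique fixed point $x^*$, and $x^*\ge0$.

The total emissions along its orbit satisfy (10) away from the twins, and equal $z$ on the twins. Since $\|aA\|<1$, they equal $Z$ everywhere. Thus each twin receives $z$ per cycle. By (P1) and (12), it receives $g$ at stage 3 and $R$ at stage 5. As it leaves the switch empty, it enters the next one with $z-g-R=E_c$. The prescribed emissions are therefore the actual energies, and $x^*$ is fixed by the original cycle.

All inequalities in (14) follow from (11) and (13), except $E_c<Z(U,1)=Z(U,2)$. For this we need the next order in $a$.

Let $\Delta=z-Z(U,1)=a(K+1)+O(a^2)$, and subtract the equations (10) at $(T,1)$ and $(U,1)$. The neighbors in $V$ contribute a difference $O(a^3)$, because their numbers in each color differ by $2w$ and the values on the two colors differ by $O(a^2)$. The neighbors in other slices also contribute $O(a^3)$, by (11). For the pumps use
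$$Z(p,1)=n(p,1)+amZ(B,1)+a\sum_{y\sim1}Z(p,y),\qquad p\in B^*,\ B=T,U,$$
together with $\pi(T,y)=\pi(U,y)$ for $y\sim1$. This gives $\Delta=a(K+1)+a^2wm\Delta+O(a^3)$. Hence
$$\begin{aligned}
\Delta&=a(K+1)+\tfrac w2(K+1)a^2+O(a^3),\\
R&=a(K+1)+\bigl(\tfrac K2+1+\tfrac w2(K+\tfrac12)\bigr)a^2+O(a^3),\\
g&=(K+\tfrac43)a^2+O(a^3).
\end{aligned}$$
It follows that
$$Z(U,1)-E_c=g+R-\Delta=\bigl(\tfrac32K+\tfrac73-\tfrac w4\bigr)a^2+O(a^3)>0.\qquad\square$$

### 3.5 Evaluation of the entropy

**Proof of Theorem 4.** Take $E_c$ from (12). Fix $k$ patterns, let $v$ be given by Proposition 7, and put $x=x^*+\eta v$ with $\eta>0$ small.

*The $k$ cycles starting at $x$ are an orbit of the Zhang model.* Replace each toppling of a pump block, together with its additions, by single unit additions in an arbitrary order. Follow each addition by a toppling of that pump. Then, in chronological order, move each bulk toppling back to just after the last preceding toppling of one of its neighbors. Topplings at non-adjacent sites commute, so the affine map and the amounts emitted by bulk sites are unchanged.

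We check that the sites now topple exactly when the threshold rule requires it. All strict inequalities along the orbit of $x^*$ persist for small $\eta$.

* A pump exceeds $E_c$ after a unit addition, because $E_c<1$.
* Between two topplings of a pump, each of its $m$ bulk neighbors topples at most once and emits less than $a(K+2)$. Each of its four pump neighbors emits at most $2K/w+O(a)$ in total. So the pump accumulates at most $a(3K/4+1)+O(a^2)<E_c$.
* By (P2), the last input to a bulk site other than a twin comes from a pump and is at least $a$. By (14), the site is below $E_c$ until this input and above $E_c$ after it. The same holds for the second toppling of a twin.
* With its last input before the switch, a twin reaches $E_c+\eta\alpha$ if it is early and $E_c+\eta\beta$ if it is late. By Proposition 7, the early twin topples at once. The late twin waits for the input from $(T,\varnothing)$ and then topples.

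Sites that become unstable simultaneously have the same parity, so parallel updating gives the same result.

These checks also show that $x^*<E_c$ at all sites. A block that is not a hole has received positive energy since it last toppled, so $x^*>0$ off the holes. Since $v$ vanishes on the holes, $x\in M$.

*Counting.* The number of unit additions in one cycle is
$$\ell=\sum_{B,y}\pi(B,y)\frac{|B|}m\le\frac{32K\,2^m}m.$$
Divide the additions at each toppling of a pump block into rounds. In one round, every pump of that block with a given value of $\omega$ receives one unit. A round has $r\ge2^m/(5m)=N/(80m)$ sites, and can be ordered in $r!\ge(r/e)^r$ ways. So $k$ cycles can be driven by at least
$$\Bigl(\frac N{80em}\Bigr)^{k\ell}$$
distinct excitation words of length $k\ell$.

Each of these words works with every sequence of $k$ patterns. By Lemma 5(i), the number of such sequences is at least
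$$2^{k|T|/2^{16}}\ge2^{k\ell m/(2^{24}K)}.$$

Orbits with different excitation words are separated in the shift. Now take two orbits with the same word and different patterns in some cycle. Look at the stable configurations after the last addition preceding that switch. Some twin is empty in one of them and has energy greater than $E_c/2$ in the other.

Thus all these orbits are separated at a scale independent of $k$. They also lie in distinct cells, and the cells have non-empty interior because all threshold inequalities are strict. Therefore
$$h_{\rm top}(F),\ H_{\rm sing}(F)\ \ge\ \log N-\log(80em)+\frac{m\log2}{2^{24}K}.$$
For a fixed word, letting $\eta\to0$ shows that the closures of all these cells meet over $x^*$. Hence $H_{\rm mult}(F)\ge m\log2/(2^{24}K)$.

Since $\log N=(m+4)\log2$, the theorem holds with $c=2^{-25}/K$. $\square$

## 4. Conclusion

For each $\epsilon$, the discontinuities of the Zhang model contribute no entropy unless $E_c$ belongs to the countable field $\mathbb Q(\epsilon)$. For $\epsilon=0$ and some rational thresholds, they contribute a fixed positive fraction of $\log N$. The identity $h_{\rm top}(F)=\log N$ is therefore generic but not universal.

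The counterexamples have very large dimension and a finely tuned threshold. We do not decide whether exceptional thresholds occur for $\epsilon>0$, or in dimensions $d\le3$. Theorem 2 confines any that do occur to $\mathbb Q(\epsilon)$.
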